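# Asymptotic optimality of permutation calibration for general error rates under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutations are used to calibrate many multiple testing criteria, including the false discovery rate, generalized family-wise error rates and cluster-level error rates. We show that for rank tests and other bounded score statistics, the permutation threshold for any monotone error rate approximates the threshold of an oracle, whatever the dependence among the tests. With $m$ tests and $n$ observations, the error has order $(\log m/n)^{1/2}+\{\log^2(2\chi)/n\}^{1/4}$, where $\chi\le m$ measures how many statistics are needed to certify an error. The resulting conditions, $\log m=o(n)$ and $\log\chi=o(\sqrt n)$, cannot be weakened for any valid method of calibration.

## 1. Introduction

We consider $m$ hypothesis tests computed from the same $n$ observations. Corrections for multiplicity that ignore the dependence among the tests can lose much of their power. The method of Westfall and Young [25] adapts to the dependence by recomputing all statistics on permuted data. The same device is used for the $k$-family-wise error rate ($k$-FWER) [21], for confidence envelopes of the false discovery proportion (FDP) [4, 12, 18] and for cluster inference in neuroimaging [20]. Its validity in finite samples is well understood. Much less is known about the power that it loses against an oracle who knows the joint null distribution.

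Meinshausen, Maathuis and Bühlmann [19] showed that the loss is asymptotically nil for the family-wise error rate (FWER), provided the tests form many small independent blocks. Their simulations suggested that the blocks are not essential. This leaves two questions. Is permutation calibration optimal under general dependence? And is it optimal for the other error rates, which are not governed by a maximum?

In this paper we answer both questions for a class of statistics that includes linear rank tests. We describe an error rate by a monotone loss function and attach to the loss an order $\chi\in[1,m]$. The FWER and the worst-case false discovery rate (FDR) of a step-up procedure have order $1$. The $k$-FWER and clusters of extent $k$ have order $k$. Theorem 1 shows, with no assumption on the dependence, that the permutation threshold is within a multiple of
$$
\Delta=\Big(\frac{\log m}{n}\Big)^{1/2}+\Big(\frac{\log^2(2\chi)}{n}\Big)^{1/4}\tag{1}
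$$
of the oracle threshold at a nearby level. Theorem 2 shows that no valid calibration improves on either term in the worst case.

Thus permutation calibration of the FDR is asymptotically optimal when $\log m=o(n)$, and that of every monotone error rate is asymptotically optimal when $\log m=o(\sqrt n)$.

### 1.1. Related work

The classical comparison of permutation and unconditional critical values goes through a limit law; see Hoeffding [13] and Chung and Romano [6]. In high dimensions, Chernozhukov et al. [5] approximate the law of a maximum under arbitrary covariance when $\log^5(mn)=o(n)$. They also show that the sign-flip bootstrap has asymptotically correct size for symmetric data when $\log^3(mn)=o(n)$. Bootstrap approximations for the $k$th largest coordinate are given in [8, 22]. Arlot, Blanchard and Roquain [3] obtain nonasymptotic resampling thresholds for convex functionals by concentration. For bounded data, Z.-Y. Su [24] shows that simultaneous intervals can approach the Gaussian oracle width exactly when $\log m=o(\sqrt n)$; no permutation invariance is available in that problem. Koning [15] shows that the full permutation group can lose power when $m$ is very large.

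We know of no oracle inequality for general monotone error rates under arbitrary dependence. Such losses need not be convex, and Gaussian approximation can fail for them as soon as $m/n\to\infty$ (Section 3.4). We use instead the sequential coupling of Marton [17], with an exponential bound of the type found by Dembo [7]. The main new step splits the effect of this coupling into two parts. One is controlled for all $m$ tests by the randomness of the permutation. The other is controlled, on a certificate of error only, by the randomness of the coupling.

## 2. Oracle calibration and the permutation method

### 2.1. Preliminaries and notation

Let $X$ be an $n\times m$ data matrix with rows $X_1,\dots,X_n$. Each row has a deterministic response, represented by a score $a_i\in[-1,1]$, with $\sum_i a_i=0$. In a balanced two-sample problem, $a_i=\pm1$. Hypothesis $H_j$ states that the law of $X_{ij}$ does not depend on the response. Let $I\subseteq[m]=\{1,\dots,m\}$ index the true null hypotheses.

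For a data matrix $x$ and a permutation $\pi$ of $[n]$, put
$$
S_j(x,\pi)=n^{-1/2}\sum_{i=1}^n a_{\pi(i)}\,g_j(x_{ij};x).
$$
The score function $g_j(\cdot\,;x)$ may depend on $x$, but only through the unordered entries of column $j$. The test statistic $T_j(x,\pi)$ is either $S_j(x,\pi)$ or $|S_j(x,\pi)|$. We write $T=T(X,\mathrm{id})$ for the observed vector of statistics.

For $s\in[-\infty,\infty)^m$ and $K\subseteq[m]$, the vector $s_K$ is obtained by replacing the coordinates outside $K$ by $-\infty$. The vector $s-t$ has coordinates $s_j-t$.

A *loss* is a measurable function $L:[-\infty,\infty)^m\to[0,1]$ that is nondecreasing in each coordinate. We also require that $t\mapsto L(s-t)$ be right-continuous and tend to $0$ as $t\to\infty$. Its value at $t=\pm\infty$ is the limit. A procedure that uses the threshold $t$ incurs the loss $L(T_I-t)$. For the FWER, $L(s)=1\{\max_j s_j>0\}$.

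### 2.2. Oracle procedure

Define the permutation risk and its expectation by
$$
\hat R_K(x,t)=\frac1{n!}\sum_\pi L\big(T_K(x,\pi)-t\big),\qquad R_K(t)=E\hat R_K(X,t),
$$
and let
$$
t_K(\alpha)=\inf\{t:R_K(t)\le\alpha\}.
$$
Under assumption (A1) below, $R_I(t)=EL(T_I-t)$ is the true error rate. Hence $t_I(\alpha)$ is the *oracle threshold*, the smallest fixed threshold that controls the error rate at level $\alpha$. It depends on the set $I$ and on the joint law of the null statistics.

### 2.3. Permutation procedure

Let
$$
\hat t_K(\alpha)=\inf\{t:\hat R_K(X,t)\le\alpha\}.
$$
The permutation procedure uses $\hat t=\hat t_{\hat K}(\alpha)$. In the single-step version, $\hat K=[m]$. In the step-down version, $\hat K$ is the final member of the decreasing sequence
$$
K_0=[m],\qquad K_{l+1}=\big\{j\in K_l: L\big(T_{\{j\}}-\hat t_{K_l}(\alpha)\big)<1\big\}.
$$
For the FWER these are the two Westfall–Young procedures.

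Under (A1), both versions satisfy
$$
EL(T_I-\hat t\,)\le\alpha\tag{2}
$$
for all $m$ and $n$. This follows from the usual randomization argument (compare [4, 25], and [2] for bounded losses). We include the short proof in Section 5.3.

## 3. Asymptotic optimality of permutation calibration

### 3.1. Assumptions

Let $d(x,x')$ be the number of rows in which $x$ and $x'$ differ.

**(A1)** Independent observations: the rows of $X$ are independent, and the vectors $(X_{ij})_{j\in I}$, $i=1,\dots,n$, are identically distributed.

**(B1)** Bounded scores: for some $\kappa>0$ and all $j,u,x,x'$,
$$
|g_j(u;x)|\le\kappa,\qquad |g_j(u;x)-g_j(u;x')|\le\kappa\, d(x,x')/n .
$$

**(B2)** The loss has *order* $\chi\in[1,m]$: for every $s$ there are weights $\omega_j\ge0$ with $\sum_j\omega_j\le\chi$ such that
$$
L(s_J)\ge L(s)-\sum_{j\notin J}\omega_j\qquad\text{for all }J\subseteq[m].
$$

Nothing is assumed about the dependence within a row. Every loss has order $m$, as one may take $\omega_j=1$. A loss with values in $\{0,1\}$ has order $k$ if every error is certified by at most $k$ coordinates. Assumption (B2) is a one-sided version of the fractional certificate complexity of Boolean functions [1, 11].

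The next assumption is needed only in the corollaries, where the oracle knows $I$. It is stated for a fixed $\delta\in(0,\alpha)$ and $n\to\infty$.

**(A2)** Sparsity: there are deterministic sets $K\supseteq I$ such that $P(\hat K\subseteq K)\to1$ and $R_K(t)-R_I(t)\to0$ at $t=t_I(\alpha-\delta)$.

The choice $K=[m]$ asks that the permuted non-null statistics add little to the error rate. For the FWER and Wilcoxon tests on continuous data, $R_K(t)-R_I(t)\le|K\setminus I|\,c$, where $c$ is the oracle threshold on the $p$-value scale. With $B$ independent blocks, $c\le\log\{1/(1-\alpha)\}/B$ by [19, Lemma 3]. The sparsity assumption of [19] therefore implies (A2). Smaller sets $K$ allow any number of strong signals that the step-down procedure removes.

### 3.2. Examples

#### 3.2.1. Test statistics

The Wilcoxon and Spearman statistics correspond to $g_j(u;x)=\sqrt3\,n^{-1}\sum_l\operatorname{sign}(u-x_{lj})$. They satisfy (B1) with $\kappa=2\sqrt3$ for data of any distribution, ties included. Differences of means of bounded or truncated data also satisfy (B1). So does the trend test for genotypes in $\{0,1,2\}$, if the standard deviation in its denominator is bounded below by a constant. The $t$-test is treated in Corollary 2.

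#### 3.2.2. False discovery rate

Fix critical values $b_1\ge\dots\ge b_k$ and put $V_r(s)=\#\{j:s_j>b_r\}$. The step-up procedure finds the largest $r\le k$ with $V_r(T-t)\ge r$ and rejects the hypotheses with $T_j-t>b_r$. Its FDP is at most $L(T_I-t)$, where
$$
L(s)=\max_{r\le k}\min\{1,V_r(s)/r\}.
$$
This is the bound behind the FDR-linking theorem of W. J. Su [23]. If there are at least $k$ false null hypotheses, it is the maximum of the FDP over all values of the non-null statistics. By (2), the calibrated procedure controls the FDR under arbitrary dependence.

This loss has order $1$. Take a maximizing $r$, and give weight $1/r$ to $\min\{r,V_r(s)\}$ of the coordinates that exceed $b_r$.

#### 3.2.3. Generalized error rates and clusters

The $k$-FWER has the loss $1\{\#\{j:s_j>0\}\ge k\}$. FDP confidence envelopes [4, 12, 18] have the loss $1\{V_r(s)\ge r\text{ for some }r\le k\}$. If the hypotheses are the vertices of a graph, cluster-extent inference has the loss
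$$
1\big\{\{j:s_j>0\}\text{ contains a connected set of }k\text{ vertices}\big\},
$$
and $t$ is the cluster-forming threshold. All three losses have order $k$.

### 3.3. Main result

All proofs are in Section 5.

**Theorem 1.** *Assume that the rows of $X$ are independent and that (B1) and (B2) hold. Let $0<\eta<\alpha<1$ with $\log(12\chi/\eta)\le\sqrt n$. Put $\ell=\log(6/\eta)$ and*
$$
\varepsilon=64\kappa\Big\{\frac{\ell\log(12m/\eta)}{n}\Big\}^{1/2}+14\kappa\Big\{\frac{\ell\log^2(12\chi/\eta)}{n}\Big\}^{1/4}.
$$
*Then, for each $K\subseteq[m]$, with probability at least $1-\eta$,*
$$
t_K(\alpha+\eta)-\varepsilon\ \le\ \hat t_K(\alpha)\ \le\ t_K(\alpha-\eta)+\varepsilon .
$$

For fixed $\eta$ and $\kappa$, the error $\varepsilon$ has the order (1). The theorem holds whatever the number and size of the signals. With $K=[m]$, it compares the single-step procedure with an oracle who knows the law of the permuted statistics but not the set $I$. Sparsity closes the remaining gap.

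**Corollary 1.** *Fix $0<\delta<\alpha<1$. Assume (A1), (A2), (B1) with $\kappa$ bounded, and (B2). If*
$$
\log m=o(n)\quad\text{and}\quad\log\chi=o(\sqrt n),\tag{3}
$$
*then there are constants $\varepsilon_n\to0$ such that*
$$
P\{\hat t\le t_I(\alpha-\delta)+\varepsilon_n\}\to1.\tag{4}
$$

On the event in (4), the permutation procedure makes every rejection that the oracle at level $\alpha-\delta$ would make from the statistics $T-\varepsilon_n$. It also controls the error rate at level $\alpha$ in finite samples, by (2). For the FWER and the FDR, only the condition $\log m=o(n)$ is needed. For the losses of Section 3.2.3, $k$ may be as large as $\exp\{o(\sqrt n)\}$.

Now let $T_j=n^{-1/2}|\sum_i a_{\pi(i)}X_{ij}|/\hat s_j$, where $\hat s_j^2=n^{-1}\sum_i(X_{ij}-\bar X_j)^2$ and $0/0=0$. For two samples, this is a monotone function of the absolute $t$-statistic. By invariance, we may suppose that $n^{-1}\sum_iEX_{ij}=0$ and $n^{-1}\sum_iEX_{ij}^2=1$.

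**Corollary 2.** *For these statistics, assume (A1), (A2) and $E\exp(X_{ij}^2/C_0^2)\le2$ for a constant $C_0$ and all $i,j$. If $\log m=o(\sqrt n/\log n)$, then (4) holds for every sequence of losses.*

### 3.4. Sharpness

Consider a balanced two-sample problem with data in $[-1,1]^m$ and $T_j=n^{-1/2}\sum_ia_iX_{ij}$, so that $\kappa=1$. A *calibration* is any threshold $\tilde t$ computed from the data, possibly with randomization. We call it *valid* if $EL(T-\tilde t\,)\le\alpha$ whenever the rows are i.i.d. It need not be based on permutations.

**Theorem 2.** *For each $\alpha\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ be even, $m\ge n^4$ and $22\le\chi\le m$. Then there are a loss of order $\chi$ and a distribution $P_0$ with i.i.d. rows such that every valid calibration satisfies*
$$
P_0\big\{\tilde t\ge t_I(\alpha/2)+c\min(1,\Delta)\big\}\ge c .
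$$
*For the FWER, the same statement holds with $\Delta$ replaced by $(\log m/n)^{1/2}$.*

Permutation calibration therefore attains the optimal order of error. For $m\ge n^4$, some valid method achieves (4) for all losses of order $\chi$ and all null distributions if and only if (3) holds.

*Remark.* Gaussian calibration does not have this property. Let $H$ be a Hadamard matrix of order $p$ with $p/n\to\infty$, and stack $H$ and $-H$ into a $2p\times p$ matrix $\tilde H$. Let each observation be a random column of $\tilde H$ with a random sign. Take $L=1\{\Phi>0\}$, where
$$
\Phi(s)=\inf_v\max_j\{s_j-(\tilde Hv)_j\}
$$
and $v$ ranges over vectors with at most $n$ nonzero entries. Then $\Phi(T(X,\pi))=0$ for every $\pi$, so the oracle and permutation thresholds are both $0$. The Gaussian vector with the covariance of $T$ is $\tilde HZ$, where $Z\sim N(0,p^{-1}\mathrm{Id})$. Since $\|Hu\|_\infty\ge\|u\|_2$, we have $\Phi(\tilde HZ)\ge\inf_v\|Z-v\|_2$, which tends to $1$ in probability. The Gaussian threshold is thus at least $1-o(1)$.

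## 4. Discussion

We showed that permutation calibration is asymptotically as good as oracle calibration for general monotone error rates under arbitrary dependence. The admissible growth is governed by the number of tests and by the size of a certificate of error.

The oracle shifts a given family of critical values, and we do not address the choice of this family or of the individual tests. For the FDR, the oracle calibrates the worst case over the non-null statistics and does not know their distribution. Our results do not contain the theorem of [19], which allows other tests and needs no shift $\varepsilon_n$. Theorem 2 shows that such a shift is unavoidable once the dependence is unrestricted.

The loss used for the second term in Theorem 2 is constructed for the purpose. We do not know whether $\log k=o(\sqrt n)$ is necessary for the $k$-FWER or for cluster extent in particular. We also do not claim that the range in Corollary 2 is sharp.

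## 5. Proofs

### 5.1. Additional notation

We write $|w|$ for the Euclidean norm and $a_\pi=(a_{\pi(i)})_{i\le n}$. The permutation $G$ is uniform and independent of everything else.

We use Freedman's inequality [10] in the following form. Let $M$ be the final value of a martingale that starts at $0$ and has increments bounded by $b$ in absolute value. Let $W$ be the sum of its conditional variances. Then, for $v,\lambda>0$,
$$
P\big\{|M|>\sqrt{2v\lambda}+\tfrac23b\lambda,\ W\le v\big\}\le2e^{-\lambda}.\tag{5}
$$

### 5.2. Proof of Theorem 1

Put $\gamma=\eta/6$, and drop the subscript $K$ from $R$ and $\hat R$. Lemma 1 below states that, for all real $t$ and $\rho$,
$$
P\{\hat R(X,t)\le\rho\}\ge\gamma\quad\Longrightarrow\quad P\{\hat R(X,t+\varepsilon)\le\rho+4\gamma\}\ge1-\gamma.\tag{6}
$$

First let $t>t_K(\alpha-\eta)$, so that $R(t)\le\alpha-\eta$. With $\rho=\alpha-\eta+\gamma\le1$, Markov's inequality gives $P\{\hat R(X,t)\le\rho\}\ge\gamma/\rho\ge\gamma$. Since $\rho+4\gamma\le\alpha$, (6) yields $P\{\hat t_K(\alpha)>t+\varepsilon\}\le\gamma$. Now let $t$ decrease to $t_K(\alpha-\eta)$.

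Next let $t<t_K(\alpha+\eta)$, so that $R(t)>\alpha+\eta$. If $P\{\hat R(X,t-\varepsilon)\le\alpha\}\ge\gamma$, then (6) and $\hat R\le1$ give $R(t)\le\alpha+5\gamma$, a contradiction. By right-continuity, it follows that $P\{\hat t_K(\alpha)\le t-\varepsilon\}<\gamma$. Now let $t$ increase to $t_K(\alpha+\eta)$.

Each inequality of the theorem thus fails with probability at most $\gamma$. ∎

**Lemma 1.** *Under the assumptions of Theorem 1, (6) holds.*

*Proof.* Apply Lemma 2 to $A=\{x:\hat R(x,t)\le\rho\}$. This gives a matrix $X'\in A$ and the conditional probabilities $\nu_i$ that its $i$th row differs from $X_i$. Put
$$
D=\sqrt{28\ell},\qquad v=D\sqrt n,\qquad \lambda=\log(2\chi/\gamma),
$$
so that $\lambda\le\sqrt n\le v$. Let $\Omega_1=\{\sum_i\nu_i^2\le D^2\}$. By Lemma 2,
$$
P(\Omega_1^c)\le\gamma^{-1/2}e^{-28\ell/11}\le\gamma^2 .
$$
Hence, with probability at least $1-\gamma$, the matrix $X$ takes a value $x$ for which $P(\Omega_1^c\mid X=x)\le\gamma$ and $P(X'\in A\mid X=x)=1$. Fix such an $x$. We show that $\hat R(x,t+\varepsilon)\le\rho+4\gamma$. All remaining probabilities are conditional on $X=x$, so they refer to the independent pair $(X',G)$.

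*Step 1: the number of changed rows.* On $\Omega_1$, the Cauchy–Schwarz inequality gives $\sum_i\nu_i\le v$. The difference $d(x,X')-\sum_i\nu_i$ is the final value of a martingale with increments bounded by $1$ and with $W\le\sum_i\nu_i$. Let $\Omega_2=\Omega_1\cap\{d(x,X')\le4v\}$. By (5) and $\lambda\le v$, we have $P(\Omega_1\setminus\Omega_2)\le2e^{-\lambda}\le\gamma$.

*Step 2: decomposition.* Define
$$
\xi_{ij}=g_j(X'_{ij};x)-g_j(x_{ij};x),\qquad \bar\xi_{ij}=E(\xi_{ij}\mid X'_1,\dots,X'_{i-1}),
$$
$$
w_{ij}=\bar\xi_{ij}+g_j(X'_{ij};X')-g_j(X'_{ij};x).
$$
With $w_j=(w_{ij})_{i\le n}$, we have
$$
\sqrt n\,\{S_j(X',G)-S_j(x,G)\}=\langle a_G,w_j\rangle+M_j,\qquad M_j=\sum_ia_{G(i)}(\xi_{ij}-\bar\xi_{ij}).\tag{7}
$$
By (B1), $|\xi_{ij}|\le2\kappa\,1\{X_i'\ne x_i\}$. Therefore $|\bar\xi_{ij}|\le2\kappa\nu_i$, and the conditional variance of $\xi_{ij}$ is at most $4\kappa^2\nu_i$.

*Step 3: the first term, conditionally on $X'$.* On $\Omega_2$, (B1) gives, for every $j$,
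$$
|w_j|\le2\kappa D+\sqrt n\cdot4\kappa v/n=6\kappa D .
$$
Let $\Omega_3$ be the part of $\Omega_2$ on which
$$
\max_j|\langle a_G,w_j\rangle|\le12\kappa D\sqrt{\log(2m/\gamma)} .
$$
The vectors $w_j$ and the event $\Omega_2$ are determined by $X'$. Lemma 3 and a union bound give $P(\Omega_2\setminus\Omega_3)\le\gamma$. Altogether, $P(\Omega_3^c)\le3\gamma$.

*Step 4: the second term, conditionally on $G$.* Given $G$, the sum $M_j$ is the final value of a martingale with increments bounded by $4\kappa$, and $W\le4\kappa^2v$ on $\Omega_1$. Let
$$
J=\{j:|M_j|\le6\kappa\sqrt{v\lambda}\}.
$$
Since $\lambda\le v$ and $\sqrt8+8/3<6$, inequality (5) gives
$$
P(\Omega_1\cap\{j\notin J\}\mid G)\le\gamma/\chi\qquad\text{for every }j.\tag{8}
$$

*Step 5: transferring the loss.* On $\Omega_3$, for $j\in J$, (7) yields
$$
|T_j(X',G)-T_j(x,G)|\le n^{-1/2}\big\{12\kappa D\sqrt{\log(2m/\gamma)}+6\kappa\sqrt{v\lambda}\big\}\le\varepsilon ,
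$$
because $12\sqrt{28}<64$ and $6\cdot28^{1/4}<14$.

Let $s=T_K(x,G)-t-\varepsilon$, and let $\omega_j$ be the weights that (B2) assigns to $s$. These weights depend on $G$ but not on $X'$. On $\Omega_3$ we have $T_K(X',G)-t\ge s_J$ coordinatewise. Monotonicity and (B2) therefore give, on the whole probability space,
$$
L\big(T_K(X',G)-t\big)\ge L(s)-1_{\Omega_3^c}-\sum_j\omega_j\,1_{\Omega_1\cap\{j\notin J\}} .
$$
Now take expectations. The left side has expectation $E\hat R(X',t)\le\rho$, because $X'\in A$. The term $L(s)$ has expectation $\hat R(x,t+\varepsilon)$. By (8), the last sum has expectation at most $\gamma$. Hence $\hat R(x,t+\varepsilon)\le\rho+4\gamma$. ∎

**Lemma 2.** *Let $X$ have independent rows, and let $P(X\in A)=p>0$. Using independent randomization, one can generate a matrix $X'$ from $X$, row by row, such that $X'\in A$ almost surely and the probabilities*
$$
\nu_i=P(X_i'\ne X_i\mid X,X_1',\dots,X_{i-1}')
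$$
*satisfy $E\exp(\frac1{11}\sum_i\nu_i^2)\le p^{-1/2}$.*

*Proof.* Let $P_i$ be the law of $X_i$, and put
$$
h_i(x_1,\dots,x_i)=P\{(x_1,\dots,x_i,X_{i+1},\dots,X_n)\in A\}.
$$
Thus $h_0=p$ and $h_n=1_A$. Suppose that $X_1',\dots,X_{i-1}'$ have been generated and that $h_{i-1}$ is positive at this point. Then
$$
q_i(z)=\frac{h_i(X_1',\dots,X_{i-1}',z)}{h_{i-1}(X_1',\dots,X_{i-1}')}
$$
is a probability density with respect to $P_i$. Let $\nu_i=(1-q_i(X_i))_+$. With probability $1-\nu_i$, set $X_i'=X_i$. Otherwise draw $X_i'$ from the density proportional to $(q_i-1)_+$. In the second case $q_i(X_i)<1<q_i(X_i')$, so $X_i'\ne X_i$.

Let $E_i$ denote expectation given the first $i-1$ rows of $X$ and $X'$. Under this conditioning $X_i$ has law $P_i$. Hence $X_i'$ has density $\min(q_i,1)+(q_i-1)_+=q_i$. In particular $q_i(X_i')>0$ almost surely, and the construction can continue. At the end, $X'\in A$ and $\prod_iq_i(X_i')=1/p$.

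Since $1-\sqrt q\ge(1-q)/2$ for $0\le q\le1$,
$$
E_i\,q_i(X_i')^{-1/2}=\int\sqrt{q_i}\,dP_i=1-\tfrac12\int(1-\sqrt{q_i})^2\,dP_i\le1-\tfrac18E_i\nu_i^2 .
$$
If we condition also on $X_i$ and $\nu_i>0$, the mean of $q_i(X_i')^{-1/2}$ is at most $\sqrt{1-\nu_i}+\nu_i\le5/4$. Moreover, $e^{\nu^2/11}-1\le\nu^2/10$ for $0\le\nu\le1$. It follows that
$$
E_i\big\{e^{\nu_i^2/11}q_i(X_i')^{-1/2}\big\}\le1-\tfrac18E_i\nu_i^2+\tfrac54\cdot\tfrac1{10}E_i\nu_i^2=1 .
$$
Iterating over $i$ gives $p^{1/2}E\exp(\frac1{11}\sum_i\nu_i^2)\le1$. ∎

**Lemma 3.** *For $w\in\mathbb R^n$ and $z>0$, we have $P\{|\langle a_G,w\rangle|>2|w|\sqrt z\}\le2e^{-z}$.*

*Proof.* The coordinates of $a_G$ are negatively associated [14]. Thus, for nonnegative functions $f_i$ that are all nondecreasing or all nonincreasing, $E\prod_if_i(a_{G(i)})\le\prod_iEf_i(a_{G(i)})$. Each coordinate is centered and lies in $[-1,1]$, so $Ee^{\theta a_{G(i)}}\le e^{\theta^2/2}$ by Hoeffding's lemma. Split $w$ into its positive and negative parts $w^+$ and $w^-$. By the Cauchy–Schwarz inequality,
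$$
Ee^{\theta\langle a_G,w\rangle}\le\big(Ee^{2\theta\langle a_G,w^+\rangle}\,Ee^{-2\theta\langle a_G,w^-\rangle}\big)^{1/2}\le e^{\theta^2|w|^2}.
$$
Chernoff's bound completes the proof. ∎

### 5.3. Proofs of (2) and the corollaries

*Proof of (2).* The threshold $\hat t_I=\hat t_I(\alpha)$ depends only on the null columns and is invariant under permutations of the rows. By (A1), the rows of these columns are exchangeable. Hence
$$
EL(T_I-\hat t_I)=E\hat R_I(X,\hat t_I)\le\alpha .
$$
It suffices to show that $L(T_I-\hat t\,)\le L(T_I-\hat t_I)$. If $\hat K\supseteq I$, this follows from $\hat t\ge\hat t_I$. Otherwise, consider the first step $l$ at which some $j\in I$ is removed. Then $K_l\supseteq I$, so
$$
L(T_I-\hat t_I)\ge L\big(T_{\{j\}}-\hat t_{K_l}(\alpha)\big)=1,
$$
and the inequality holds again. ∎

*Proof of Corollary 1.* By (3), we can let $\eta=\eta_n\to0$ so slowly that the condition of Theorem 1 holds for large $n$ and $\varepsilon\to0$. By (A2), eventually
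$$
R_K\{t_I(\alpha-\delta)\}\le\alpha-\delta/2,\tag{9}
$$
and therefore $t_K(\alpha-\eta_n)\le t_I(\alpha-\delta)$. On the event $\{\hat K\subseteq K\}$ we have $\hat t\le\hat t_K(\alpha)$. Now apply Theorem 1. ∎

*Proof of Corollary 2.* Let $T_j'$ be defined like $T_j$, but without the denominator $\hat s_j$ and with the data truncated to $[-b,b]$, where $b=C_0\sqrt{2\log n}$. Then (B1) holds for $T'$ with $\kappa=b$. Below, $C$ denotes constants that depend only on $C_0$.

The excesses $e_{ij}=(|X_{ij}|-b)_+$ satisfy $P(e_{ij}>u)\le2n^{-2}e^{-2u/C_0}$, so $Ee^{e_{ij}/C_0}\le1+2n^{-2}$. We apply, in turn, Chernoff's bound, Bernstein's inequality, and Lemma 3 with the unit vector proportional to the centered $j$th column. With probability at least $1-C/n$, for all $j$,
$$
\sum_ie_{ij}\le C_0\log(mn),\qquad |\hat s_j-1|\le C\sqrt{\log(mn)/n},\qquad T_j(X,G)\le2\sqrt{\log(2mn)} .
$$
On this event, $\max_j|T_j(X,G)-T_j'(X,G)|\le\zeta$, where $\zeta=C\log(mn)/\sqrt n\to0$.

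Use primes for the risks and thresholds of $T'$. We obtain $R_K'(t+\zeta)\le R_K(t)+C/n$. By Markov's inequality, with probability at least $1-Cn^{-1/2}$,
$$
\hat R_K(X,t+\zeta)\le\hat R_K'(X,t)+n^{-1/2}\qquad\text{for all }t.
$$
On the latter event, $\hat t_K(\alpha)\le\hat t_K'(\alpha-\delta/4)+\zeta$ for large $n$.

Apply Theorem 1 to $T'$ at level $\alpha-\delta/4$, with $\chi=m$ and $\eta_n\to0$ slowly. Its error tends to $0$, because $\log n\log m=o(\sqrt n)$. Finally, (9) gives $t_K'(\alpha-\delta/4-\eta_n)\le t_I(\alpha-\delta)+\zeta$ for large $n$. Combining these bounds with $P(\hat K\subseteq K)\to1$ proves (4). ∎

### 5.4. Proof of Theorem 2

We use the two-point method of Le Cam [16], with one construction for each term of $\Delta$. The theorem follows by choosing the construction with the larger gap. All $o(1)$ terms are uniform in $m$ and $\chi$.

In both constructions the rows are i.i.d. A row is zero with probability $1-\theta$, and is otherwise drawn from a law $Q$ on $\{-1,1\}^m$. Let $B$ be the number of nonzero rows. Define $z$ by $z^{-2}=\min(\alpha,1-\alpha)/4$. For a number $\mu\le n/4$ that tends to infinity with $n$, put $r=z\sqrt\mu$. Let $P_0$ and $P_1$ correspond to $\theta_0=\mu/n$ and $\theta_1=(\mu+4r)/n$.

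We shall find a loss, numbers $t_0<t_1$ and an event $\mathcal E$ of probability $1-o(1)$ under both laws such that, on $\mathcal E$,
$$
\begin{aligned}
B\le\mu+r&\ \Longrightarrow\ L(T-t_0)=0,\\
B\ge\mu+2r&\ \Longrightarrow\ L(T-t)=1\ \text{ for all }t<t_1 .
\end{aligned}\tag{10}
$$

Suppose this has been done. For large $n$, Chebyshev's inequality gives $P_0(B>\mu+r)\le z^{-2}$ and $P_1(B<\mu+2r)\le z^{-2}$. Hence $t_I(\alpha/2)\le t_0$ under $P_0$. Validity under $P_1$ gives $P_1(\tilde t<t_1)\le\alpha+z^{-2}+o(1)$, so that $P_1(\tilde t\ge t_1)\ge(1-\alpha)/2$. Moreover,
$$
E_0\Big(\frac{dP_1}{dP_0}\Big)^2=\Big\{1+\frac{(\theta_1-\theta_0)^2}{\theta_0(1-\theta_0)}\Big\}^n\le e^{22z^2}.
$$
By the Cauchy–Schwarz inequality,
$$
P_0\{\tilde t\ge t_I(\alpha/2)+t_1-t_0\}\ge\tfrac14(1-\alpha)^2e^{-22z^2}.
$$
It remains to arrange (10) with a sufficiently large gap $t_1-t_0$.

*The first term.* Take the FWER loss, which has order $1$. Let $Q$ be uniform, $\mu=\min(n,\log_2m)/8$ and $\mathcal E=\{\max_jT_j=B/\sqrt n\}$. With probability $1-o(1)$ we have $B\le2\mu$. Given the set of nonzero rows, each column then agrees with the signs $a_i$ on this set with probability $2^{-B}\ge m^{-1/4}$, independently of the other columns. Hence $\mathcal E$ has probability $1-o(1)$.

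Condition (10) holds with $t_0=(\mu+r)/\sqrt n$ and $t_1=(\mu+2r)/\sqrt n$. The gap is $z\sqrt{\mu/n}$, which is at least a constant times $\min\{1,(\log m/n)^{1/2}\}$.

*The second term.* Take $\mu=n/4$, so that $r\ge\sqrt n$. Put
$$
p=n^3,\qquad\chi'=\min(\chi,\sqrt m),\qquad k=\big\lfloor\min\{r,\log_{11}(\chi'/2)\}\big\rfloor\ge1 .
$$
Let $\mathcal V$ be the set of vectors in $\{0,\pm1,\pm2\}^p$ with between $r$ and $2n$ nonzero entries. We claim that some $H\in\{-1,1\}^{m\times p}$ satisfies
$$
\#\{j:(Hv)_j\le-\sqrt{rk/8}\}\ge m/\chi'\qquad\text{for all }v\in\mathcal V.\tag{11}
$$

Choose $H$ uniformly at random and fix $v\in\mathcal V$. Split the support of $v$ into $k$ groups of size at least $r/(2k)$. The contribution $U$ of one group to $(Hv)_j$ is symmetric, with $EU^2\ge r/(2k)$ and $EU^4\le3(EU^2)^2$. The Paley–Zygmund inequality gives
$$
P\{U\le-\sqrt{r/(8k)}\}\ge3/32>1/11 .
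$$
Each $j$ therefore belongs to the set in (11) with probability at least $11^{-k}\ge2/\chi'$, independently over $j$. By Chernoff's bound, (11) fails for this $v$ with probability at most $e^{-m/(4\chi')}\le e^{-n^2/4}$. Since $|\mathcal V|\le(5n^3)^{2n}$, the claim holds for large $n$.

Let $Q$ be the law of a column of $H$ with a uniformly chosen index. Let $\mathcal E$ be the event that the nonzero rows have distinct indices, which has probability at least $1-1/n$. On $\mathcal E$ we have $\sqrt n\,T=HN$, where $N\in\{0,\pm1\}^p$ has exactly $B$ nonzero entries.

Let $\mathcal N$ be the set of vectors in $\{0,\pm1\}^p$ with between $\mu+2r$ and $n$ nonzero entries, and define
$$
L(s)=\max_{N'\in\mathcal N}\Big(1-\frac{\chi'}m\,\#\{j:\sqrt n\,s_j\le(HN')_j\}\Big)_+ .
$$
This is a loss. Setting one coordinate to $-\infty$ lowers it by at most $\chi'/m$, so it satisfies (B2) with $\omega_j=\chi'/m$.

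If $B\ge\mu+2r$, then $N\in\mathcal N$, and the choice $N'=N$ gives $L(T-t)=1$ for all $t<0$. If $B\le\mu+r$, then $N-N'\in\mathcal V$ for every $N'\in\mathcal N$. In that case (11) gives $L(T-t_0)=0$ for $t_0=-\sqrt{rk/(8n)}$. Thus (10) holds with $t_1=0$.

Since $\log\chi'\ge\frac12\log\chi$ and $\chi'\ge22$, the number $k$ is at least a constant times $\min\{\sqrt n,\log(2\chi)\}$. The gap is therefore at least a constant times $\min[1,\{\log^2(2\chi)/n\}^{1/4}]$. ∎
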